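\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{uremark}{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\bSpan}{\mathbf{Span}}
\newcommand{\frSpan}{\mathbf{Span}^{\mathrm{fr}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Aut}{\mathrm{Aut}}
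\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Fw}{\mathrm{Fw}}
\newcommand{\Unct}{\mathrm{Un}^{\mathrm{ct}}}
\newcommand{\Uncc}{\mathrm{Un}^{\mathrm{cc}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ret}[2]{#1_{#2/\!/#2}}

\title{Adjoints, base change and $\infty$-categories of framed spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $(\infty,2)$-category obtained from an $\infty$-category by freely adjoining left adjoints to one class of maps and right adjoints to another, subject to base change, whenever both classes are left cancellable and stable under pullback. The answer was known under truncatedness and compactifiability hypotheses, where it consists of iterated spans. We show that in general the spans carry framings in algebraic $K$-theory, and that this is the only correction.

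As applications we determine, for every $n\geq 3$ and every $\infty$-category with pullbacks, the free $(\infty,n)$-category with adjoints on its $(\infty,2)$-category of spans, recover the $K$-theory of a stable $\infty$-category as the automorphisms created by adjoining adjoints, and give a necessary and sufficient condition for unframed spans to be universal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most functors on span categories that one meets in practice are built from adjoints. One starts with a contravariant functor, such as sheaves with their inverse images $f^*$. The pushforward along an open immersion is then the left adjoint of $f^*$, and the pushforward along a proper map is the right adjoint. Base change provides many isomorphisms between composites of these functors, and one would like to know precisely which coherent structure they form.

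With adjoints on one side only, this is well understood. Barwick's unfurling theorem \cite{Bar} produces a functor on an $\infty$-category of spans. Haugseng, Hebestreit, Linskens and Nuiten give a short proof in \cite{HHLN}, where they also describe all functors \emph{into} such $\infty$-categories. The universal example is the $(\infty,2)$-category $\bSpan(C)$ of spans and maps between them \cite{GR,Mac,Ste}. In this paper we determine the universal example when there are adjoints on both sides, and then when there are adjoints in all dimensions.

By a \emph{cancellable triple} $(C,I,P)$ we mean a small $\infty$-category $C$ with two wide subcategories such that pullbacks of maps in $I$ exist and lie in $I$, such that $g,gf\in I$ implies $f\in I$, and such that the same holds for $P$. A functor $F\colon C^\op\to\D$, $f\mapsto f^*$, to an $(\infty,2)$-category is \emph{biadjointable} if
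\begin{enumerate}
\item $i^*$ has a left adjoint $i_\sharp$ for $i\in I$, satisfying base change along arbitrary maps,
\item $p^*$ has a right adjoint $p_*$ for $p\in P$, satisfying base change along arbitrary maps, and
\item for each pullback of a map $i\in I$ against a map $p\in P$, the resulting mate $i_\sharp p'_*\to p_*i'_\sharp$ is invertible.
\end{enumerate}
A natural transformation is biadjointable if it commutes with the $i_\sharp$ and $p_*$ via the mates of its naturality squares.

Cnossen, Lenz and Linskens \cite{CLL} show that there is a universal biadjointable functor $C^\op\to\B=\B(C,I,P)$. They identify $\B$ with an $(\infty,2)$-category of spans of spans under two further hypotheses: every composite of maps in $I$ and $P$ is of the form $pi$, and every map in $I\cap P$ is truncated. This result contains the standard construction of six-functor formalisms, and it is a $2$-categorical form of Harpaz's theorem on ambidexterity \cite{Har}. Truncatedness enters because a map in $I\cap P$ has two pushforwards, which are identified by induction over its iterated diagonals \cite{HL}. For a typical map of derived schemes, and for every non-invertible map in a stable $\infty$-category, this induction does not terminate. To our knowledge no description of $\B$ was available in such cases.

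To state ours, let $G$ be the \emph{gluing category} of the triple. It receives functors $I\to G$, $i\mapsto i_I$ and $P\to G$, $p\mapsto p_P$, and it is universal for making all cartesian grids of maps from $I$ and $P$ commute (Definition \ref{def:G}). A biadjointable functor assigns a pushforward $\varphi_!$ to each morphism $\varphi$ of $G$, with $(i_I)_!=i_\sharp$ and $(p_P)_!=p_*$. Our main result is:

\begin{introthm}\label{thmA}
For every cancellable triple and all $a,b\in C$, the mapping category $\Hom_\B(a,b)$ is the $\infty$-category of \emph{framed spans}. Its objects are triples $(Z,f,\varphi)$ with $f\colon Z\to a$ in $C$ and $\varphi\colon Z\to b$ in $G$, and such a triple represents $\varphi_!f^*$. A morphism $(Z,f,\varphi)\to(Z',f',\varphi')$ is a span
\[Z\xleftarrow{\ p\ }W\xrightarrow{\ i\ }Z',\qquad p\in P,\ i\in I,\]
together with homotopies $fp\simeq f'i$ in $C$ and $\varphi\, p_P\simeq\varphi'\, i_I$ in $G$.
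\end{introthm}

Neither truncatedness nor the existence of factorisations is assumed. The equivalence is natural in $b$, and this determines $\B$ completely (Remark \ref{rem:model}). One can read Theorem \ref{thmA} as a coherence theorem: every $2$-morphism built from units, counits and inverses of base change maps has a unique normal form.

The framings have a concrete meaning. Let $E\subseteq C$ be the subcategory generated by $I$ and $P$, and write $\ret{E}{x}$ for the $\infty$-category of retractive objects $x\to V\to x$ in $E$.

\begin{introthm}\label{thmB}
The canonical functor $\pi\colon G\to E$ is a right fibration, and its fibre over $x$ is the connected $\infty$-groupoid $|\Span(\ret{E}{x},I,P)|$. Write $K(x)$ for the loop space of this fibre. If the diagonal of every map in $I$ lies in $P$, for example if $I=P$, then $K(x)$ is the algebraic $K$-theory of $\ret{I}{x}$.
\end{introthm}

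Suppose for instance that $I=P=C$. Then a $1$-morphism of $\B$ is a span $a\leftarrow Z\to b$ together with a point $\xi\in K(Z)$. A $2$-morphism is a span of spans $Z\xleftarrow{p}W\xrightarrow{i}Z'$ together with a path
\begin{equation}\label{eq:framing}
p^*\xi-T_p\simeq i^*\xi'\quad\text{in }K(W),
\end{equation}
where the \emph{tangent class} $T_p$ is the class of the retractive object $W\times_ZW$. For affine spectral schemes $K(Z)$ is the usual $K$-theory and $T_p$ is the class of the cotangent complex. For the opposite of finite spaces, $K(Z)$ is Waldhausen's $A$-theory.

Theorem \ref{thmA} is also the base case of a result in all dimensions. For $C$ with pullbacks we define an $(\infty,n)$-category $\frSpan_n(C)$. Its $k$-morphisms for $k\leq n-2$ are $k$-fold iterated spans as in \cite{Hau}. Its $(n-1)$-morphisms are iterated spans with a point in the $K$-theory of the apex, and its $n$-morphisms are iterated spans with a path as in \eqref{eq:framing}. An $(\infty,n)$-category \emph{has adjoints} if all its $k$-morphisms with $0<k<n$ have both adjoints.

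\begin{introthm}\label{thmC}
Let $C$ be a small $\infty$-category with pullbacks and $n\geq3$. Then $\frSpan_n(C)$ is the free $(\infty,n)$-category with adjoints on $\bSpan(C)$. That is, it has adjoints, and for every $(\infty,n)$-category $\D$ with adjoints, restriction identifies $\Map(\frSpan_n(C),\D)$ with the space of functors $C^\op\to\D$ that satisfy base change.

If $C$ has finite limits, then $\frSpan_n(C)$ is symmetric monoidal, its objects are dualisable, and the same universal property holds for symmetric monoidal functors.
\end{introthm}

This has the shape of the cobordism hypothesis \cite{Lur}, with objects of $C$ in place of manifolds and tangent classes in place of tangent bundles. Here, too, freely adding adjoints forces a framing.

Since $K$-theory appears in these theorems without having been put in, they also characterise it:

\begin{introcor}\label{corD}
Let $(C,I,P)$ be a cancellable triple.
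\begin{enumerate}
\item For $x\in C$ there is a fibre sequence $K(x)\to\Aut_\B(x)\to\Aut_C(x)$. If $C$ is stable, then $K(C)$ is the automorphism group of $0$ in $\B(C,C,C)$, and more generally the $(n-1)$-fold loop space at $0$ of the core of $\frSpan_n(C)$.
\item Forgetting framings gives equivalences $\Hom_\B(a,b)\simeq\Span(C_{/a}\times_CE_{/b},I,P)$ for all $a$ and $b$ if and only if $K(x)$ is contractible for all $x$.
\end{enumerate}
\end{introcor}

The categories in (2) are the mapping categories of the span $2$-category of \cite{CLL}, so this is the exact range in which that $2$-category can be universal. The criterion is met in cases that violate either of their hypotheses (Example \ref{ex:K}).

To prove Theorem \ref{thmA} we use that a two-variable diagram is biadjointable exactly if its unstraightening is an orthofibration, in the sense of \cite{HHLN}, in two different ways. We write down such fibrations for framed spans explicitly. This identifies all coherences between their adjoints at once, and it implies that framed spans have no proper retract containing the identity span. On the other hand, we show that the free biadjointable functor is such a retract.

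\begin{uremark}
Several ideas used here are due to others. The $\infty$-category $G$ is presented by the multisimplicial nerve of Liu and Zheng \cite{LZ}, who show that $\pi$ is an equivalence under truncatedness and compactifiability hypotheses. Passing to adjoints in several directions at once also goes back to them. Dauser and Kuijper \cite{DK} found that uniqueness of six-functor formalisms fails for non-truncated maps and proposed the $K$-theory of retractive objects as a measure of this failure. Their conjecture concerns the $(\infty,1)$-category of spans and is not addressed here.

Spans with a $K$-theoretic trivialisation of the cotangent complex are the framed correspondences of \cite{EHKSY}, whence our terminology. Hoyois has proposed that such data should govern the six operations on schemes, and Fisher \cite{Fis} has realised a $1$-categorical form of that proposal. Carmeli, Kapon and Nissan \cite{CKN} study the universal property of unframed span $2$-categories relative to functors already defined on spans. In higher dimensions, Stefanich \cite{Ste} characterises iterated spans whose top cells are maps by one-sided adjointability, and we borrow his inductive construction. Functors into iterated spans are described in \cite{GHS}, and adjoints are adjoined without base change in \cite{Abe}.

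We do need left cancellability, so our results do not apply to the class of smooth maps of schemes.
\end{uremark}

\subsection*{Organisation}
Section \ref{sec:grids} relates bisimplicial objects, two-variable fibrations and adjoints. Theorem \ref{thmB} is proved in Section \ref{sec:G}. In Section \ref{sec:framed} we construct framed spans and compute their adjoints, and in Section \ref{sec:univ} we prove Theorem \ref{thmA}. Theorem \ref{thmC} is deduced in Section \ref{sec:higher}, which also completes the proof of Corollary \ref{corD}.

\subsection*{Conventions}
From now on we say category, groupoid and $n$-category for $\infty$-category, $\infty$-groupoid and $(\infty,n)$-category. We write $\iota$ for the core, $|{-}|$ for the realisation, and $\Unct$, $\Uncc$ for cartesian and cocartesian unstraightening. Adequate triples $(D,I,P)$ are as in \cite[Section 2]{HHLN}, with $I$ ingressive and $P$ egressive, so that morphisms of $\Span(D,I,P)$ have their backward leg in $P$ and their forward leg in $I$. In slices and arrow categories of $C$, the letters $I$ and $P$ denote the maps all of whose components lie in $I$ and $P$.

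\section{Grids and two-variable fibrations}\label{sec:grids}

This section collects what we need about bisimplicial groupoids. Its main output is Construction \ref{con:adj}, which passes to left adjoints in one direction and to right adjoints in the other without making choices.

\begin{notation}
For $\theta=(m,n)$ let $\Delta^\theta$ be the representable bisimplicial groupoid, and put
\[[\theta]=[m]\times[n],\qquad[\theta]^\perp=[m]\times[n]^\op.\]
We call the first direction \emph{horizontal} and the second \emph{vertical}. Extending these assignments by colimits gives functors $L$ and $L^\perp$ from bisimplicial groupoids to $\Cat$, with right adjoints $\Sq$ and $\Sq^\perp$.

The category $LX$ is the one associated to the diagonal of $X$, and $L^\perp X$ is obtained by first reversing the vertical direction. So both functors preserve finite products, and $|LX|\simeq|X|\simeq|L^\perp X|$. Every object of $LX$ comes from a vertex, and every morphism is a composite of edges.

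Given $X\to\Sq(D)$ and a functor $D'\to D$, we write $X\times_DD'$ for $X\times_{\Sq(D)}\Sq(D')$. If $D'\to D$ is a right fibration, we call $X\times_DD'\to X$ a \emph{double right fibration}. A simplex of its source is then a simplex of $X$ together with a lift of the last vertex. By adjunction, a map $u$ for which $Lu$ is cofinal is left orthogonal to all double right fibrations.
\end{notation}

\begin{lemma}\label{lem:fib}
If $D'\to D$ is a left or right fibration, then $L(X\times_DD')\simeq LX\times_DD'$.
\end{lemma}

\begin{proof}
Left and right fibrations are exponentiable, so both sides preserve colimits in $X\to\Sq(D)$. We may thus assume $X=\Delta^\theta$ and $D=[\theta]$. Both sides also preserve colimits in the functor to $\Gpd$ classifying $D'$: on the right this is a property of unstraightening, and on the left it holds because simplices are lifted by lifting their first or last vertex. If that functor is representable, then $D'=[\theta']$ and $X\times_DD'=\Delta^{\theta'}$ for some $\theta'$.
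\end{proof}

\begin{definition}
A bisimplicial groupoid $X$ is \emph{span-like} if it is a complete Segal object in each direction and restriction to the two edges ending in the last vertex is an equivalence $X_{1,1}\to X_{1,0}\times_{X_{0,0}}X_{0,1}$.
\end{definition}

The $\Delta^\theta$ are span-like. So are pullbacks of span-like objects and double right fibrations over them.

\begin{proposition}\label{prop:spanlike}
If $X$ is span-like, then $L^\perp X$ has a factorisation system whose left class is the opposite of the vertical category of $X$ and whose right class is the horizontal category. The unit identifies $X_\theta$ with the space of functors $[\theta]^\perp\to L^\perp X$ taking vertical arrows to the left class and horizontal arrows to the right class.
\end{proposition}

Thus $\iota L^\perp X=X_{0,0}$, and a morphism $u\to u'$ is the same as a vertical edge $w\to u$ together with a horizontal edge $w\to u'$. We call the left class \emph{backward} and the right class \emph{forward}.

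\begin{proof}
For a category $A$ with a factorisation system, let $\Fact(A)_{k,l}$ be the space of functors $[k]\times[l]\to A$ taking arrows in the first direction to the left class and arrows in the second to the right class. Juran \cite[Theorem A]{Jur} proves that $\Fact$ is fully faithful. Its image consists of the double categories in which an edge in the second direction followed by an edge in the first extends uniquely to a square. After reversing the vertical direction and exchanging the two directions, $X$ is of this kind. So it suffices to show that the canonical functor $\epsilon_A\colon L\Fact(A)\to A$ is always an equivalence.

First take $A=\Ar([n])$, with left class the maps fixing the source and right class those fixing the target. Let $U_r\subseteq\Fact(A)$ consist of the grids in which all sources are at most $r$. Then $U_r$ arises from $U_{r-1}$ by attaching the rectangle with targets in $[r,n]$ and sources in $[0,r]$ along the one with sources in $[0,r-1]$. Hence $LU_r$ is the mapping cylinder of the functor $[r,n]\to LU_{r-1}$, $j\mapsto(r-1,j)$, which is its cartesian unstraightening. By induction $LU_r$ is the poset of all $(i,j)\in\Ar([n])$ with $i\leq r$. This settles the case at hand.

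For general $A$, every functor $[n]\to A$ extends uniquely along the diagonal to a map of factorisation systems $\Ar([n])\to A$; see \cite[Proposition 4.8]{HHLN}, whose proof uses only the factorisation system. The composites
\[[n]\to\Ar([n])\simeq L\Fact(\Ar([n]))\to L\Fact(A)\]
therefore define a section $s_A$ of $\epsilon_A$, natural in $A$. By its definition, the functor $L\Fact$ is the left Kan extension of $\theta\mapsto[\theta]$ along the functor that equips $[\theta]$ with its product factorisation system, and $L\Fact([\theta])=[\theta]$. So natural endomorphisms of $L\Fact$ are the same as natural endomorphisms of $\theta\mapsto[\theta]$. The only one is the identity, whence $s\epsilon\simeq\id$.
\end{proof}

\begin{example}\label{ex:square}
For an adequate triple $(D,I,P)$, let $D^\square_\theta$ be the space of functors $[\theta]\to D$ with horizontal arrows in $I$, vertical arrows in $P$, and all rectangles cartesian. Then $D^\square$ is span-like, and $L^\perp D^\square\simeq\Span(D,I,P)$. Indeed, applying $\Span$ to a grid defines a map from $D^\square$ to the span-like object associated with the factorisation system on spans \cite[Proposition 4.9]{HHLN}. It is an equivalence on vertices and edges, hence an equivalence.
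\end{example}

We now recall two-variable unstraightening from \cite[Section 6]{HHLN}. An \emph{orthofibration} over $A\times B$ has cartesian lifts over $A\times\iota B$ and cocartesian lifts over $\iota A\times B$, and its cartesian transport preserves the cocartesian lifts. Orthofibrations are equivalent to functors $A^\op\times B\to\Cat$, naturally in $A$ and $B$, by straightening one variable at a time.

A functor $F\colon[\theta]^\op\to\Cat$ thus gives an orthofibration $O(F)\to[\theta]^\perp$. We call its cartesian edges over horizontal arrows and its cocartesian edges over vertical arrows \emph{pullback edges}. Applying the colimit formula of \cite[Theorem 7.4]{GHN} in each variable gives
\begin{equation}\label{eq:coend}
O(F)\simeq\int^{v\in[\theta]}[v]^\perp\times F(v),
\end{equation}
where $[v]^\perp=[k]\times[l]^\op$ for $v=(k,l)$. The pullback edges are the images of horizontal and vertical arrows of $[v]^\perp\times\{y\}$. The right-hand side is natural in $\theta$, and we use it as our model for $O(F)$.

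Exchanging the roles of the two factors, a functor $H\colon[\theta]\to\Cat$ gives a \emph{reversed} orthofibration $O'(H)\to[\theta]^\perp$. It has cocartesian edges over horizontal arrows and cartesian edges over vertical arrows, which we call \emph{pushforward edges}.

Call $F\colon[\theta]^\op\to\Cat$ biadjointable if the horizontal functors have left adjoints, the vertical ones have right adjoints, and for each rectangle the two base change maps and the mate $i_\sharp p'_*\to p_*i'_\sharp$ are invertible.

\begin{lemma}\label{lem:biortho}
A functor $F\colon[\theta]^\op\to\Cat$ is biadjointable if and only if $O(F)$ is also a reversed orthofibration. A transformation of such functors is biadjointable if and only if it preserves pushforward edges.
\end{lemma}

\begin{proof}
For $x$ over $(k,l)$ and $y$ over $(k',l')$, with $k\leq k'$ and $l'\leq l$, we have $\Map(x,y)\simeq\Map(p^*x,i^*y)$, computed in $F(k,l')$. So locally cocartesian lifts of horizontal arrows exist exactly if the $i_\sharp$ exist. By the same formula they are cocartesian exactly if the $i_\sharp$ commute with the $p^*$. The vertical case is dual.

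Finally, consider a functor between bicartesian fibrations that preserves one kind of edges. It preserves the other kind exactly if the mates of its naturality squares are invertible. Applied to horizontal cocartesian transport, this gives the last condition on $F$. Applied to a transformation, it gives the second assertion.
\end{proof}

\begin{construction}\label{con:adj}
Let $X$ be a bisimplicial groupoid. Call $F\colon(LX)^\op\to\Cat$ biadjointable if $F\sigma$ is so for every simplex $\sigma\colon\Delta^\theta\to X$, and similarly for transformations. We have $\Fun(LX,\Cat)=\lim_\sigma\Fun([\theta],\Cat)$, so Lemma \ref{lem:biortho} produces a functor
\[F_!\colon LX\to\Cat\qquad\text{with}\qquad O'(F_!\sigma)\simeq O(F\sigma)\]
naturally in $\sigma$. It agrees with $F$ on vertices and takes horizontal and vertical edges to the $i_\sharp$ and $p_*$. We write $\varphi_!=F_!(\varphi)$. The construction is natural in $X$ and in biadjointable transformations, and the naturality squares of an induced transformation at edges are the mates.

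For arbitrary $F\colon(LX)^\op\to\Cat$, let $\Gamma(X,F)\to X$ be the bisimplicial groupoid whose simplices are pairs of a simplex $\sigma$ of $X$ and a section of $O(F\sigma)$. It is functorial in the pair $(X,F)$, where a map of pairs consists of $u\colon X\to X'$ and a transformation $F\to u^*F'$. For $H\colon LX\to\Cat$ define $\Gamma'(X,H)$ in the same way using $O'$. Then $\Gamma'(*,D)=\Sq^\perp(D)$, and
\[\Gamma(X,F)\simeq\Gamma'(X,F_!)\]
for biadjointable $F$, naturally in maps of pairs whose transformation is biadjointable.

Sections made of pullback edges are maps out of the terminal orthofibration, and so they are classified by $\lim\iota F\sigma$. Likewise for pushforward edges. These sections therefore form subobjects
\begin{equation}\label{eq:strict}
X\times_{LX}\Unct(\iota F)\subseteq\Gamma(X,F)\qquad\text{and}\qquad X\times_{LX}\Uncc(\iota H)\subseteq\Gamma'(X,H).
\end{equation}
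\end{construction}

\section{The gluing category and $K$-theory}\label{sec:G}

In this section we prove Theorem \ref{thmB}. Fix a cancellable triple $(C,I,P)$. For a subcategory stable under pullback, left cancellability is equivalent to being closed under diagonals. The diagonal of a composite is a composite of pullbacks of diagonals. Hence the subcategory $E$ generated by $I$ and $P$ is again left cancellable and stable under pullback. In particular $E_{/b}$ is a full subcategory of $C_{/b}$ with finite limits.

\begin{definition}\label{def:G}
The \emph{gluing category} of an adequate triple $D$ is $G(D)=L(D^\square)$. We write $G=G(C)$ and $G_b=G(E_{/b})$, and $\pi\colon G\to E$ for the canonical functor.
\end{definition}

The functor $G(-)$ preserves finite products and takes $(A,A,\iota A)$ and $(A,\iota A,A)$ to $A$. Lemma \ref{lem:fib} gives
\begin{equation}\label{eq:Gb}
G_b\simeq G\times_EE_{/b},\qquad\text{hence}\qquad(G_b)_{/\id_b}\simeq G_{/b}.
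\end{equation}

\begin{proposition}\label{prop:rfib}
The functor $\pi\colon G\to E$ is a right fibration with connected fibres.
\end{proposition}

\begin{proof}
Let $i\colon b'\to b$ lie in $I$, and consider the adjunction between $E_{/b'}$ and $E_{/b}$ given by composition with $i$ and pullback along $i$. Both functors are maps of adequate triples. The components of the counit are pullbacks of $i$, those of the unit are pullbacks of its diagonal, and both transformations are cartesian. So the unit, the counit and the triangle identities are given by maps of adequate triples out of products with $([k],[k],\iota[k])$ for $k=1,2$. They therefore induce an adjunction between $G_{b'}$ and $G_b$, whose counit at $\id_b$ is $i_I$.

For $g\colon W\to b'$ in $E$ it follows that composition with $i_I$ is an equivalence
\[\Map_{G_{b'}}(g,\id_{b'})\longrightarrow\Map_{G_b}(ig,\id_b).\]
By \eqref{eq:Gb} these are the fibres of $\pi\colon\Map_G(W,b')\to\Map_E(W,b')$ over $g$ and of $\pi\colon\Map_G(W,b)\to\Map_E(W,b)$ over $ig$. Thus $i_I$ is $\pi$-cartesian. The same argument applies to $p_P$ for $p\in P$.

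These morphisms generate $G$ and their images generate $E$. So every morphism of $G$ is cartesian, and every morphism of $E$ has a lift with given target. The fibres are connected because all objects of $G$ come from $C$ and equivalences of $C$ lift to $G$.
\end{proof}

We let $K(x)$ be the loop space at $x$ of the fibre of $\pi$. Equivalently, it is the group of endomorphisms of $x$ in $G$ lying over the identity. For $g\colon x\to y$ in $E$, the space of lifts of $g$ to $\Map_G(x,y)$ is then a torsor under $K(x)$.

For a pointed category $D$ with finite limits, we take the $Q$-construction $K(D)=\Omega|\Span(D)|$ as the definition of algebraic $K$-theory. It agrees with the Waldhausen $K$-theory of $D^\op$, and with the $K$-theory of the stable category $\mathrm{colim}(D\xrightarrow{\Omega}D\xrightarrow{\Omega}\cdots)$; see \cite{RS} and \cite[Section 4]{DK}. These comparisons are used only in examples.

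\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{eq:Gb}, the fibre of $\pi$ over $x$ is the fibre of the right fibration $G_x\to E_{/x}$ over $\id_x$. Its inclusion into $G_x\times_{E_{/x}}\ret{E}{x}$ has a right adjoint, given by cartesian transport, so the two have the same realisation. Since $\ret{E}{x}\to E_{/x}$ is a left fibration, Lemma \ref{lem:fib} identifies the latter category with $L((\ret{E}{x})^\square)$. Its realisation is $|\Span(\ret{E}{x},I,P)|$ by Example \ref{ex:square}.

Now suppose that diagonals of maps in $I$ lie in $P$. Then so do diagonals of all maps in $E$, and hence all their sections. We use Thomason's argument from \cite[Section 1.3]{Wal}. Consider the maps of adequate triples
\[(\ret{E}{x},I,P)\longleftarrow(\ret{I}{x},I,I\cap P)\longrightarrow(\ret{I}{x},I,I).\]
In each of these triples $D$, all maps $0\to V$ are vertical. The simplicial groupoid $D^\square_{m,\bullet}$ is the nerve of the category of horizontal chains $V_0\to\dots\to V_m$ and cartesian transformations with vertical components. The chains with $V_m=0$ form a full subgroupoid, and pullback along $0\to V_m$ is right adjoint to its inclusion. This subgroupoid is the same for all three triples. So the three spaces $|D^\square|$ agree, and the last one is $|\Span(\ret{I}{x})|$.
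\end{proof}

\begin{example}\label{ex:tangent}
Let $I=P=C$. A retractive object $x\xrightarrow{s}V\xrightarrow{q}x$ defines the element $[V]=q_I\,s_P$ of $K(x)$, which is its usual class. For $f\colon W\to Z$ put $T_f=[W\times_ZW]$. The cartesian square with apex $W\times_ZW$ gives $f_P\,(\pr_1)_I\simeq f_I\,(\pr_2)_P$. Precomposing with the image of the diagonal under $P\to G$ yields
\[f_I\simeq f_P\circ T_f.\]
This is the universal form of the twisted comparison between left and right adjoints (compare \cite{Cno}).

Every morphism of $G$ over $g$ is uniquely of the form $g_I\circ\xi$. Moreover $\xi\circ p_I\simeq p_I\circ p^*\xi$, by naturality of the counit in the proof of Proposition \ref{prop:rfib}. A homotopy $g_I\,\xi\, p_P\simeq g'_I\,\xi'\, i_I$ over a given homotopy $gp\simeq g'i$ is therefore the same as a path \eqref{eq:framing}.
\end{example}

\begin{example}\label{ex:K}
If $C$ is stable and $I=P=C$, then $K(0)=K(C)$. If $C$ is the opposite of the category of finite spaces and $I=P=C$, then $K(x)$ is the $K$-theory of finite retractive spaces over $x$. For affine spectral schemes, with $I=P$ the maps of finite presentation, one gets $K(\mathrm{Spec}\,R)=K(R)$ \cite[Section 4]{DK}.

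In the following two cases all $K(x)$ are contractible.
\begin{enumerate}
\item $C$ has countable limits and $I=P=C$. The endofunctor $\Phi=\prod_{\mathbb N}$ of $\ret{C}{x}$ preserves pullbacks and satisfies $\Phi\simeq\id\times\Phi$. So the identity of the connected $H$-space $|\Span(\ret{C}{x})|$ is null. No truncatedness is needed here.
\item The maps in $I$ are truncated and have their diagonals in $P$, for instance because they are monomorphisms. Then each object of $\ret{I}{x}$ is annihilated by a power of $\Omega$, so its $K$-theory vanishes. No compactifications are needed here.
\end{enumerate}
\end{example}

\section{Framed spans and their adjoints}\label{sec:framed}

Fix an object $a\in C$. In this section we construct the functor $S\colon C^\op\to\Cat$ of framed spans out of $a$ and show that it is biadjointable. We also identify the action of $G$ on $\iota S$ provided by Construction \ref{con:adj} with the action by composition. It is easy to see that the two actions agree on each morphism of $G$. The work lies in comparing them coherently.

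\begin{construction}\label{con:S}
For $b\in C$ put $Y(b)=(E_{/b})^\square$, so that $LY(b)=G_b$. By \eqref{eq:Gb} there is an equivalence
\[V^*(b):=Y(b)\times_{G_b}(G_b)_{/\id_b}\ \simeq\ C^\square\times_GG_{/b}=:V_!(b).\]
The left side is contravariant in $b\in C$ by pullback, and the right side is covariant in $b\in G$ by composition. Let $C(a,b)=C_{/a}\times_CE_{/b}$, which is also contravariant in $b$, and define
\[X(b)=C(a,b)^\square\times_{Y(b)}V^*(b)\qquad\text{and}\qquad S(b)=S_a(b)=L^\perp X(b).\]

As $X(b)\to C(a,b)^\square$ is a double right fibration, $X(b)$ is span-like. By Proposition \ref{prop:spanlike}, the objects and morphisms of $S(b)$ are those described in Theorem \ref{thmA}. The space of forward morphisms with target $(Z,f,\varphi)$ is $\iota(I_{/Z})$, and the space of backward morphisms with this source is $\iota(P_{/Z})$.

The vertices $\id_b$ of $V^*(b)$ are natural in $b$, so they define a transformation $\Map_C(-,a)\to S$. It is classified by $1_a=(a,\id,\id)$, and thus $f^*1_a=(Z,f,\id)$.
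\end{construction}

To study $S$ we let the target $b$ vary in grids as well. Let $\Ar_E(C)\subseteq\Ar(C)$ be the full subcategory on the maps in $E$, and put $\cC=C_{/a}\times_C\Ar_E(C)$. These are the cartesian unstraightenings of $b\mapsto E_{/b}$ and $b\mapsto C(a,b)$. Define
\[R_0=C^\square\times_G\Ar(G)\times_GC^\square\qquad\text{and}\qquad R=R_0\times_{\Ar_E(C)^\square}\cC^\square.\]
A simplex of $R$ consists of a \emph{source} grid in $C_{/a}$, a \emph{target} grid in $C$, and a transformation between their images in $G$.

By Proposition \ref{prop:rfib}, both $\Ar(G)$ and $G\times_E\Ar(E)\times_EG$ are right fibrations over $\Ar(E)$. Hence the functor from the first to the second is a right fibration. It follows that $R_0\to\Ar_E(C)^\square$ and $R\to\cC^\square$ are double right fibrations, and in particular $R$ is span-like.

For a simplex $\sigma\colon\Delta^\theta\to C^\square$, let $R_\sigma$ be the pullback of $R$ along $\sigma$ via the target map, and put
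\[\cS_\sigma=L^\perp R_\sigma\longrightarrow[\theta]^\perp.\]
The fibre of this functor over $v$ is $S(\sigma v)$. Say that an edge of $R$ is of \emph{pullback type} if its image in $\Ar_E(C)$ is a cartesian square. Say that it is of \emph{pushforward type} if its source component is an equivalence.

\begin{lemma}\label{lem:edges}
In $\cS_\sigma$, horizontal edges of pullback type are cartesian and horizontal edges of pushforward type are cocartesian. The backward morphisms given by vertical edges of pullback type are cocartesian, and those given by vertical edges of pushforward type are cartesian. Moreover, $\cS_\sigma$ is a reversed orthofibration whose pushforward edges are the edges of pushforward type.
\end{lemma}

\begin{proof}
We treat horizontal edges, the vertical case being dual. Write $\Hor$ for spaces of horizontal edges in $R_\sigma$. If $u$ lies over $(k,l)$ and $u'$ over $(k',l')$, then a morphism $u\to u'$ consists of a vertical edge $w\to u$ with $w$ over $(k,l')$ and a point of $\Hor(w,u')$.

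Let $c\colon u_1\to u'$ be of pullback type, with $u_1$ over $(k_1,l')$. Composition with $c$ changes only the horizontal part of a morphism. So we need $\Hor(w,u_1)\to\Hor(w,u')$ to be an equivalence for $w$ over $(k,l')$ with $k\leq k_1$. Since $R\to\cC^\square$ is a double right fibration, this may be checked in $\cC^\square$. There it follows from the universal property of the pullback and the left cancellability of $I$.

Now let $c\colon u\to u_1$ be of pushforward type over $(k,l)\to(k_1,l)$. Let $Z$ be the common source object of $u$ and $u_1$, and let $u'=(Z',f',\varphi')$ lie over $(k',l')$ with $k_1\leq k'$ and $l'\leq l$. Take a vertical edge $w_1\to u_1$ with $w_1$ over $(k_1,l')$. Completing it with $c$ to a square gives a vertical edge $w\to u$ with $w$ over $(k,l')$, and a horizontal edge $w\to w_1$ of pushforward type.

The resulting map between spaces of vertical edges is an equivalence. Indeed, a point of its source is a map $W\to Z$ in $P$ with a lift of $W\to\sigma(k_1,l)$ to $\sigma(k_1,l')$. A point of its target is such a map with a lift of $W\to\sigma(k,l)$ to $\sigma(k,l')$. These agree because $\sigma$ is cartesian. Furthermore $\Hor(w_1,u')\to\Hor(w,u')$ is an equivalence. Both sides are the space of maps $j\colon W\to Z'$ in $I$ over $a$, together with a homotopy in $G$ from $\varphi'j_I$ to the composite $W\to\sigma(k,l')\to\sigma(k',l')$. Hence $\Map(u_1,u')\to\Map(u,u')$ is an equivalence, and $c$ is cocartesian.

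Finally, take a rectangle in $[\theta]$ and a vertex $(Z,f,\varphi)$ over its first vertex. Composing $\varphi$ with the maps in the rectangle gives a square of $R_\sigma$ with constant source. All its edges are of pushforward type. So there are enough such edges, and cocartesian transport preserves the cartesian ones.
\end{proof}

\begin{lemma}\label{lem:compare}
There are equivalences $O(S\sigma)\simeq\cS_\sigma$ over $[\theta]^\perp$, natural in $\sigma$. They are the canonical identifications on fibres, and they take pullback edges to edges of pullback type.
\end{lemma}

\begin{proof}
The colimit formula for cartesian unstraightening provides compatible cowedges
\[E_{/b}\times E_{/b}\to\Ar_E(C)\qquad\text{and}\qquad E_{/b}\times C(a,b)\to\cC,\]
given by $(c,Z)\mapsto(c\times_bZ\to c)$. Here $b\in E$ acts covariantly on the first factor and contravariantly on the second. These functors are maps of adequate triples. Passing to grids and precomposing with the projections, we obtain compatible maps
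\[U_0=\int^{b\in G}V_!(b)\times V^*(b)\to\Ar_E(C)^\square\qquad\text{and}\qquad U=\int^{b\in G}V_!(b)\times X(b)\to\cC^\square,\]
both of which lie over $C^\square$ via the first factor.

The restriction of the first map to $\int^bV_!(b)\times\{\id_b\}$ takes a grid to its identity transformation. So it lifts to $R_0$ by means of the identity arrows of $G$. By Lemma \ref{lem:fib} we have $LV^*(b)=G_{/b}$, which has terminal object $\id_b$. Hence $L$ takes each map
\[V_!(b')\times\{\id_b\}\to V_!(b')\times V^*(b)\]
to a cofinal functor. These maps, and therefore their colimits, are left orthogonal to the double right fibration $R_0\to\Ar_E(C)^\square$. So the lift extends uniquely to $U_0\to R_0$. Together with $U\to\cC^\square$, this defines a map $\kappa\colon U\to R$ over $C^\square$.

The functor $b\mapsto\Delta^\theta\times_GG_{/b}$ is the left Kan extension of $v\mapsto\Delta^v$ along $\sigma\colon[\theta]\to G$, as one sees in each bidegree. Consequently
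\[U\times_{C^\square}\Delta^\theta\simeq\int^{v\in[\theta]}\Delta^v\times X(\sigma v),\]
and by \eqref{eq:coend} the functor $L^\perp$ takes this to $O(S\sigma)$. So $\kappa$ induces functors $O(S\sigma)\to\cS_\sigma$, naturally in $\sigma$.

If $\sigma$ is a vertex $b$, our lift is a map $V^*(b)\to V_!(b)$ over $Y(b)$ that preserves $\id_b$. By the uniqueness of lifts it is the equivalence from Construction \ref{con:S}. Thus $O(S\sigma)\to\cS_\sigma$ is the canonical equivalence on fibres. It takes pullback edges to edges of pullback type, since $c\mapsto(c\times_bZ\to c)$ takes all maps to cartesian squares. By Lemma \ref{lem:edges}, mapping spaces on both sides are then computed in a fibre by the same formula $\Map(x,y)\simeq\Map(p^*x,i^*y)$. So the functor is an equivalence.
\end{proof}

\begin{proposition}\label{prop:S}
The functor $S\colon C^\op\to\Cat$ is biadjointable, and it has the following properties.
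\begin{enumerate}
\item The functors $i_\sharp$ and $p_*$ are induced by composition with $i_I$ and $p_P$ on $V_!$.
\item Let $i\colon b'\to b$ lie in $I$, and let $y\in S(b')$ and $y'\in S(b)$ have apices $Z$ and $Z'$. A morphism $y\to i^*y'$ exhibits $y'$ as $i_\sharp y$ if and only if it is forward and the composite $Z\to Z'\times_bb'\to Z'$ is invertible. The counit $i_\sharp i^*y'\to y'$ is the forward morphism given by the projection $Z'\times_bb'\to Z'$. The dual statements hold for $P$ and backward morphisms.
\item The functor $\iota S_!\colon G\to\Gpd$ is free on the family of objects $f^*1_a$. That is, there is an equivalence of left fibrations over $G$
\[\iota(C_{/a})\times_G\Ar(G)\simeq\Uncc(\iota S_!)\]
whose restriction to $\iota(C_{/a})$ is $(Z,f)\mapsto f^*1_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:biortho}, \ref{lem:edges} and \ref{lem:compare}, $S\sigma$ is biadjointable for every grid $\sigma$.

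For (1), composition with $i_I$ defines a map $\Delta^{1,0}\times X(b')\to R_i$ whose components are edges of pushforward type. So it computes the cocartesian transport. The case of $p_P$ is dual.

For (2), a morphism $y\to i^*y'$ is a unit exactly if its composite with the cartesian edge $i^*y'\to y'$ is cocartesian. This means that the composite is a horizontal edge of pushforward type. Since forward morphisms satisfy cancellation, that is the stated condition. Factoring the cartesian edge through a cocartesian one gives the description of the counit.

The condition in (2) is preserved by pullback along any map of $C$, and so is its dual. Hence the adjoints satisfy base change along arbitrary maps, and $S$ is biadjointable.

For (3), Lemma \ref{lem:compare} identifies the simplices of $\Gamma'(C^\square,S_!)\simeq\Gamma(C^\square,S)$ over $\sigma$ with the sections of $\cS_\sigma$, naturally in $\sigma$. By Proposition \ref{prop:spanlike}, $R$ is the subobject of those sections that take horizontal arrows to forward morphisms and vertical arrows to backward ones. By Lemma \ref{lem:edges}, the sections made of pushforward edges lie in $R$, and they are exactly the simplices whose source grid consists of equivalences. In view of \eqref{eq:strict} we obtain an equivalence
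\[C^\square\times_G\Uncc(\iota S_!)\simeq\big(\iota(C_{/a})\times_G\Ar(G)\big)\times_GC^\square\]
over $C^\square$, which is the canonical identification on vertices. Now apply $L$ and Lemma \ref{lem:fib}.
\end{proof}

\section{The universal property}\label{sec:univ}

We now prove Theorem \ref{thmA}. From \cite[Section 2]{CLL} we use the following facts, which hold without truncatedness or factorisation hypotheses.
\begin{itemize}
\item There is an essentially surjective biadjointable functor $C^\op\to\B$ such that, for every $2$-category $\D$, restriction identifies $2$-functors $\B\to\D$ and their transformations with biadjointable functors and biadjointable transformations.
\item The functor $\Hom_\B(a,-)\colon C^\op\to\Cat$ is the free biadjointable functor on $\id_a$. That is, evaluation at $\id_a$ identifies biadjointable transformations from it to any biadjointable $F\colon C^\op\to\Cat$ with $F(a)$.
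\end{itemize}
It remains to see that $S$ is free on $1_a$. This follows from the next two propositions.

\begin{proposition}\label{prop:rigid}
Every biadjointable transformation $e\colon S\to S$ with $e(1_a)\simeq1_a$ is an equivalence.
\end{proposition}

\begin{proof}
By Construction \ref{con:adj}, $e$ induces an endomorphism of $\iota S_!$. By Yoneda's lemma it fixes the family $f^*1_a$. Proposition \ref{prop:S}(3) then shows that $e$ is homotopic to the identity on each core $\iota S(b)$.

For $y\in S(b)$ let $\Fw(y)\subseteq\iota(S(b)_{/y})$ be the space of forward morphisms with target $y$. We claim that $e$ restricts to an equivalence $\Fw(y)\to\Fw(ey)$.

First let $y=(Z,f,\id)\in S(Z)$. By Proposition \ref{prop:S}(2), the points of $\Fw(y)$ are the counits $j_\sharp j^*y\to y$ for $j\in I_{/Z}$. Since $e$ preserves counits and $ey\simeq y$, it maps $\Fw(y)$ into $\Fw(ey)$. Consider the map
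\[\Fw(y)\to\iota S(Z)\to\iota(E_{/Z})\]
that takes the source of a morphism and then its right leg. It is the inclusion of the components $\iota(I_{/Z})$, and the same is true for $ey$. As $e$ is homotopic to the identity on $\iota S(Z)$, the map $\Fw(y)\to\Fw(ey)$ is compatible with these two inclusions. So it is an equivalence.

By Proposition \ref{prop:S}(1), an arbitrary object $(Z,f,\varphi)$ is obtained from $(Z,f,\id)$ by applying a sequence of functors $i_\sharp$ and $p_*$. These functors commute with $e$. They also induce equivalences on the spaces $\Fw$, all of which are identified with $\iota(I_{/Z})$. This proves the claim.

So $e$ preserves forward morphisms and is an equivalence on the space of all of them. Dually the same holds for backward morphisms. By unique factorisation, $e$ is an equivalence on $\iota\Ar(S(b))$ as well as on $\iota S(b)$, and hence it is an equivalence.
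\end{proof}

\begin{proposition}\label{prop:exist}
For every biadjointable $F\colon C^\op\to\Cat$ and every $x\in F(a)$ there is a biadjointable transformation $\beta\colon S\to F$ with $\beta(Z,f,\varphi)\simeq\varphi_!f^*x$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.}
Let $F_b$ be the restriction of $F$ along $G_b\to E_{/b}\to C$. It is biadjointable on $Y(b)$. For $g\colon b'\to b$, the projections $Z\times_bb'\to Z$ induce a transformation $F_b\to F_{b'}\circ g^*$. This transformation is biadjointable because the adjoints of $F$ satisfy base change along arbitrary maps.

These transformations are coherent in $g$. Indeed, the projections form the lax cocone that corresponds to the source functor $\Ar_E(C)\to C$ on the cartesian unstraightening of $b\mapsto E_{/b}$. Thus $b\mapsto(Y(b),F_b)$ is a functor from $C^\op$ to the category of pairs of Construction \ref{con:adj}.

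By \eqref{eq:strict}, the transformation $\Map_C(-,a)\to\iota F$ classifying $x$ gives maps $C(a,b)^\square\to\Gamma(Y(b),F_b)$, natural in $b$. Pull them back to $V^*(b)$ and form the composite
\[X(b)\longrightarrow\Gamma(V^*(b),F_b)\simeq\Gamma'(V^*(b),(F_b)_!)\longrightarrow\Gamma'(*,F(b))=\Sq^\perp F(b).\]
The last map comes from the canonical transformation from the restriction of $(F_b)_!$ to $(G_b)_{/\id_b}$ to the constant functor with value $(F_b)_!(\id_b)=F(b)$. All these maps are natural in $b$. We let $\beta\colon S\to F$ be the adjoint of the composite.

Put $z=f^*x$. The construction has the following properties.
\begin{enumerate}
\item[(a)] We have $\beta(Z,f,\varphi)=\varphi_!z$.
\item[(b)] The forward morphism into $(Z,f,\varphi)$ given by $j\colon W\to Z$ is sent to $\varphi_!(\epsilon_j)$, where $\epsilon_j\colon j_\sharp j^*z\to z$ is the counit. Dually for backward morphisms.
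\item[(c)] The equivalence $\beta g^*\simeq g^*\beta$ at $(Z,f,\varphi)$ is the naturality square of $(F_b)_!\to(F_{b'})_!\circ g^*$ at $\varphi$, evaluated at $z$. These squares are compatible with composition in $\varphi$. If $\varphi$ is an edge, the square is the base change equivalence.
\end{enumerate}

\emph{Step 2: pushforwards preserve counits.}
Let $\psi\colon W\to V$ be a morphism of some $G_b$. Let $\delta\colon V'\to V$ lie in $I$, and let $\gamma$ be its pullback along the map underlying $\psi$. We claim that for $w\in F(W)$, the morphism $\psi_!(\epsilon_\gamma)$ is equivalent to $\epsilon_\delta$ as an object of $F(V)_{/\psi_!w}$.

It suffices to treat the cases $\psi=j_I$ and $\psi=p_P$. By base change, $j_\sharp$ and $p_*$ commute with restriction along $\delta$ and $\gamma$. The mates of the resulting squares with respect to $\delta_\sharp$ and $\gamma_\sharp$ are invertible: for $j_\sharp$ because left adjoints compose, and for $p_*$ by condition (3) in the definition of biadjointability. A square with invertible mate preserves counits, which proves the claim.

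\emph{Step 3: $\beta$ is biadjointable.}
Let $i\colon b'\to b$ lie in $I$, and let $y=(Z,f,\varphi)\in S(b')$. Put $u=\beta(y)=\varphi_!z$. We must show that $\beta$ takes the unit $\eta\colon y\to i^*i_\sharp y$ to a morphism whose adjoint $i_\sharp\beta(y)\to\beta(i_\sharp y)$ is invertible.

Write $q_1,q_2\colon b'\times_bb'\to b'$ for the projections and $\delta$ for the diagonal. Regard $\varphi$ as a morphism $Z\to b'$ of $G_b$, and let $\varphi'\colon Z\times_bb'\to b'\times_bb'$ be its image under $i^*\colon G_b\to G_{b'}$. By Proposition \ref{prop:S} we have
\[i_\sharp y=(Z,f,i_I\varphi)\qquad\text{and}\qquad i^*i_\sharp y=(Z\times_bb',f\pr_1,(q_2)_I\,\varphi').\]
The unit $\eta$ is the forward morphism given by the graph $\gamma\colon Z\to Z\times_bb'$. This graph is the pullback of $\delta$ along the map underlying $\varphi'$.

By (b), $\beta(\eta)$ is the result of applying $q_{2\sharp}\varphi'_!$ to the counit $\epsilon_\gamma$ at $\pr_1^*z$. By (c), its target is identified with $i^*\beta(i_\sharp y)$ through
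\[q_{2\sharp}\varphi'_!\pr_1^*z\simeq q_{2\sharp}q_1^*u\simeq i^*i_\sharp u,\]
where the second equivalence is base change. Step 2 now shows that, up to an equivalence of its source, $\beta(\eta)$ is the composite
\[q_{2\sharp}\delta_\sharp\delta^*q_1^*u\xrightarrow{\ \epsilon_\delta\ }q_{2\sharp}q_1^*u\simeq i^*i_\sharp u.\]
Under $i_\sharp q_{2\sharp}\simeq i_\sharp q_{1\sharp}$, the adjoint of the base change map is $i_\sharp(\epsilon_{q_1})$. So the adjoint of the displayed composite is $i_\sharp(\epsilon_{q_1\delta})$. It is invertible because $q_1\delta\simeq\id$. The argument for $P$ is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:S} and freeness, there is a biadjointable transformation $\alpha\colon\Hom_\B(a,-)\to S$ taking $\id_a$ to $1_a$. By Proposition \ref{prop:exist} there is a biadjointable transformation $\beta$ in the other direction taking $1_a$ to $\id_a$. Then $\beta\alpha\simeq\id$ by freeness, and $\alpha\beta$ is an equivalence by Proposition \ref{prop:rigid}. So $\beta$ is an equivalence, and it takes $(Z,f,\varphi)$ to $\varphi_!f^*$.
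\end{proof}

\begin{remark}\label{rem:model}
By the Yoneda lemma and the universal property, $\B^\op$ is the full sub-$2$-category on the functors $S_a$ in the $2$-category of biadjointable functors $C^\op\to\Cat$ and biadjointable transformations. In particular, composition with $(Z,f,\varphi)$ is the functor $\varphi_!f^*$. By Proposition \ref{prop:S} it acts on underlying spans by the usual composition.

The description of $\Hom_\B$ is also natural in the triple. A functor $u$ that preserves $I$, $P$ and their pullbacks induces a transformation $S_a\to S_{ua}\circ u$. It is biadjointable by Proposition \ref{prop:S}(2) and it preserves the generator. So it agrees with the effect of $\B(u)$ on mapping categories.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corD}, except for the statement about $\frSpan_n$]
Construction \ref{con:adj} applies to $\Hom_\B(a,-)$ naturally in $a$. By Yoneda's lemma it therefore defines an essentially surjective functor $G\to\B$, $\varphi\mapsto\varphi_!$. By Theorem \ref{thmA} and Proposition \ref{prop:S}(3), this functor identifies $\Map_G(a,b)$ with those components of $\iota\Hom_\B(a,b)$ on which $f$ is invertible.

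An equivalence in $\B$ has an invertible underlying span by Remark \ref{rem:model}, and the legs of such a span are invertible. Hence $\iota G\simeq\iota\B$, and the fibre sequence in (1) follows from Proposition \ref{prop:rfib}. For stable $C$ we have $K(0)=K(C)$ and $\Aut_C(0)\simeq *$.

For (2), the forgetful functor is $L^\perp$ applied to the double right fibration $X(b)\to C(a,b)^\square$. It is an equivalence exactly if the fibres over vertices are contractible. The fibre over $a\leftarrow Z\to b$ is a torsor under $K(Z)$, and every $Z$ occurs.
\end{proof}

\section{Higher categories with adjoints}\label{sec:higher}

In this final section we deduce Theorem \ref{thmC}. The point is that above dimension one, base change holds automatically by the interchange law.

Let $\Cat^{\mathrm{pb}}$ be the category of small categories with pullbacks and pullback-preserving functors. For $C\in\Cat^{\mathrm{pb}}$ we take $\bSpan(C)=\B(C,\iota C,C)$. This is the universal recipient of a functor from $C^\op$ that has right adjoints satisfying base change. It is the usual $2$-category of spans \cite{Mac,Ste,CLL}. Its mapping categories are $C(x,y)^\op$, where now $C(x,y)=C_{/x}\times_CC_{/y}$, and composition is given by pullback. Each $C(x,y)$ has pullbacks and composition preserves them. In a target where all $1$-morphisms have both adjoints, base change for right adjoints is equivalent to base change for left adjoints, by passing to mates.

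\begin{construction}\label{con:frn}
We define product-preserving functors $\frSpan_n\colon\Cat^{\mathrm{pb}}\to\Cat_n$ for $n\geq2$, together with natural functors $h_n\colon C^\op\to\frSpan_n(C)$.

Put $\frSpan_2(C)=\B(C,C,C)$. This is functorial by its universal property. It preserves finite products by Theorem \ref{thmA} and Remark \ref{rem:model}, since $L$ and $L^\perp$ do.

For $n\geq3$, regard $\bSpan(C)$ as enriched in opposites of categories with pullbacks. Change the enrichment along the product-preserving functor $D^\op\mapsto\frSpan_{n-1}(D)$, and complete \cite{GH}. The result is an $n$-category $\frSpan_n(C)$ with
\[\Hom(x,y)=\frSpan_{n-1}(C(x,y)),\]
and this construction again preserves finite products. The transformation $h_{n-1}$ induces a functor $\bSpan(C)\to\frSpan_n(C)$, and we let $h_n$ be its restriction to $C^\op$.
\end{construction}

Retractive objects over $Z$ in $C(x,y)$ are the same as in $C$. So by Theorems \ref{thmA} and \ref{thmB} and Example \ref{ex:tangent}, the cells of $\frSpan_n(C)$ are as described in the introduction.

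\begin{lemma}\label{lem:auto}
Let $n\geq3$, let $\D$ be an $n$-category with adjoints, and let $\Phi\colon\bSpan(C)\to\D$ be any functor. Then each functor $C(x,y)^\op\to\Hom_\D(\Phi x,\Phi y)$ is biadjointable, with $I$ and $P$ consisting of all maps.
\end{lemma}

\begin{proof}
The required adjoints exist by assumption. Consider a cartesian square in $C(x,y)$ with last vertex $x\xleftarrow{f}Z\xrightarrow{g}y$ and legs $u\colon U\to Z$ and $v\colon V\to Z$. These legs define $2$-morphisms $\id\to u_*u^*$ and $\id\to v_*v^*$ in $\Hom(Z,Z)$. Composition of spans is given by pullback, so our square is the image of the product of these two arrows under
\[\Hom(Z,Z)\times\Hom(Z,Z)\to\Hom(x,y),\qquad(s,t)\mapsto g_*\,s\,t\,f^*.\]
Put $\mathbf E=\Hom_\D(\Phi Z,\Phi Z)$. Then the image of the square under $\Phi$ is the image of a product of two arrows of $\mathbf E$ under a functor $\mathbf E\times\mathbf E\to\Hom_\D(\Phi x,\Phi y)$. Both arrows have both adjoints, and in a product square all the mates in question are identities. Since functors preserve adjunctions and mates, the claim follows.
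\end{proof}

A map in $\Cat_n$ is an \emph{epimorphism} if mapping out of it always gives an inclusion of components. Epimorphisms are closed under composition and colimits. They are closed under finite products because $\Cat_n$ is cartesian closed, and the inclusions $\Cat_k\subseteq\Cat_n$ preserve them. If $A\to A'$ is an epimorphism, then a map $A\to D$ factors through it exactly if $D\to D\amalg_AA'$ is an equivalence. As pushouts of diagrams are formed pointwise, we obtain:

\begin{lemma}\label{lem:epi}
A pointwise epimorphism $A\to A'$ of diagrams in $\Cat_n$ is an epimorphism. A map of diagrams $A\to D$ factors through it if and only if it does so pointwise.\qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmC}]
We prove the following by induction on $n\geq2$.
\begin{enumerate}
\item[(i)] $h_n$ is an essentially surjective epimorphism.
\item[(ii)] $\frSpan_n(C)$ has adjoints.
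\item[(iii)] Every biadjointable functor from $C^\op$ to an $n$-category with adjoints factors through $h_n$. For $n\geq3$, so does every functor satisfying base change.
\end{enumerate}
This implies the first part of the theorem, because for $n\geq 3$ any functor that factors through $h_n$ factors through $\bSpan(C)$ and so satisfies base change.

For $n=2$, statements (i) and (iii) follow from the universal property of $\B$. For (ii), every $1$-morphism is of the form $\varphi_!f^*$ by Theorem \ref{thmA}, and $f^*$ has both adjoints. Put $g=\pi(\varphi)$. By Proposition \ref{prop:rfib}, $\varphi$ differs from each of $g_I$ and $g_P$ by an equivalence. So $\varphi_!$ has a right adjoint because $g_\sharp$ does, and a left adjoint because $g_*$ does.

Let $n\geq3$. We view $n$-categories as complete Segal objects in $\Cat_{n-1}$ whose zeroth term is a groupoid. Before completion, $\bSpan(C)\to\frSpan_n(C)$ is given in simplicial degree $k$ by the colimit, over the groupoid of tuples $(x_0,\dots,x_k)$, of the maps
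\[\prod_{j=1}^kC(x_{j-1},x_j)^\op\longrightarrow\prod_{j=1}^k\frSpan_{n-1}(C(x_{j-1},x_j)).\]
By induction these maps are epimorphisms. Lemma \ref{lem:epi} then shows that $\bSpan(C)\to\frSpan_n(C)$ is an epimorphism. So is $C^\op\to\bSpan(C)$, by its universal property, and (i) follows.

Together with the Segal condition for $\D$, Lemma \ref{lem:epi} also shows that a functor $\bSpan(C)\to\D$ factors through $\frSpan_n(C)$ as soon as its effect on each mapping category factors through $h_{n-1}$. If $\D$ has adjoints, this always holds, by Lemma \ref{lem:auto} and the inductive hypothesis. A functor $C^\op\to\D$ satisfying base change extends to $\bSpan(C)$, so (iii) follows.

For (ii), the mapping categories of $\frSpan_n(C)$ have adjoints by induction. Since $h_{n-1}$ is essentially surjective, each $1$-morphism is of the form $g_*f^*$. The unit and counit of $f^*\dashv f_*$ have left adjoints. Passing to left adjoints in the triangle identities exhibits these as the counit and unit of an adjunction $f_*\dashv f^*$ (compare \cite[Remark 3.4.22]{Lur}). So $f^*$ and $f_*$ have both adjoints, which proves (ii).

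Finally suppose that $C$ has finite limits. The cartesian product makes $C$ a commutative monoid in $\Cat^{\mathrm{pb}}$, so $h_n$ is a map of commutative monoids in $\Cat_n$. Its components are powers of $h_n$ and hence epimorphisms. By Lemma \ref{lem:epi}, a symmetric monoidal functor $C^\op\to\D$ factors through $h_n$, necessarily uniquely, exactly if its underlying functor does. All objects of $\frSpan_n(C)$ are dualisable because they are already self-dual in $\bSpan(C)$.
\end{proof}

\begin{proof}[End of the proof of Corollary \ref{corD}]
For stable $C$ we have $C(0,0)\simeq C$. So for $n\geq3$ the endomorphisms of $0$ in $\frSpan_n(C)$ form $\frSpan_{n-1}(C)$, with the identity corresponding to $0$. By induction, the $(n-1)$-fold loop space of the core of $\frSpan_n(C)$ at $0$ is the automorphism group of $0$ in $\B(C,C,C)$. We have seen that this is $K(C)$.
\end{proof}

\end{document}
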